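\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\title{On Analytic Functions of One Argument with a Transcendental Addition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textsc{Weierstrass} asked which analytic functions $\phi(u)$ satisfy an equation
\begin{equation}\label{AT}
G[\phi(u),\phi(v),\phi(u+v)]=0
\end{equation}
in which $G$ is a polynomial. He found that they are the algebraic functions of $u$, of an exponential $e^{\mu u}$, and of a function $\wp(u)$. Proofs were published by \textsc{Phragm\'en} and by \textsc{Koebe}.\footnote{\textsc{E. Phragm\'en}: ``Sur un th\'eor\`eme concernant les fonctions elliptiques'', Acta Math.\ 7 (1885). \textsc{P. Koebe}, in the volume dedicated to H. A. Schwarz (1914); English translation ``On those analytic functions of one argument which possess an algebraic addition theorem'', arXiv:1212.6119. For an exposition see \textsc{M. B. Villarino}: ``Algebraic addition theorems'', arXiv:1212.6471.} \textsc{Koebe} gave the theorem its general form: three functions connected by a polynomial equation
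\begin{equation}\label{FE}
F[\phi(u),\psi(v),\chi(u+v)]=0
\end{equation}
are all algebraic in the same function $u$, $e^{\mu u}$ or $\wp(u)$.

In this paper we remove the hypothesis that $F$ and $G$ are polynomials. They may be arbitrary entire functions, of any growth, and the conditions which we find for $\phi,\psi,\chi$ are necessary and sufficient. Some global hypothesis has to remain, since every locally invertible $\phi$ satisfies \eqref{AT} with a function $G$ that is holomorphic near one point. We also determine the domains which can take the place of the whole plane.

The theorem of \textsc{Weierstrass} has been extended to several variables by \textsc{Painlev\'e}, by \textsc{Abe}, and by \textsc{Baro}, \textsc{de Vicente} and \textsc{Otero}, and to continuous real functions by \textsc{Ritt}.\footnote{\textsc{P. Painlev\'e}: ``Sur les fonctions qui admettent un th\'eor\`eme d'addition'', Acta Math.\ 27 (1903). \textsc{Y. Abe}: ``A statement of Weierstrass on meromorphic functions which admit an algebraic addition theorem'', J. Math.\ Soc.\ Japan 57 (2005). \textsc{E. Baro, J. de Vicente, M. Otero}: ``An extension result for maps admitting an algebraic addition theorem'', arXiv:1704.08514. \textsc{J. F. Ritt}: ``Real functions with algebraic addition theorems'', Trans.\ Amer.\ Math.\ Soc.\ 29 (1927), 361--368.} In all these works the relation is algebraic. The closest result known to us for a transcendental relation is a recent theorem of \textsc{Beloshapka}: an associative operation which is meromorphic on $\C^2$ and depends on both variables is conjugate, by a linear fractional map, to addition or to multiplication.\footnote{\textsc{V. K. Beloshapka}: ``Associativity, distributivity, and analytic complexity'', arXiv:2612.20203, Theorem 4.1.} That theorem covers the case of the following one in which $G$ is of the first degree in its last variable.

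\begin{theorem}\label{one}
Let $\phi(u)$ be a non-constant function element, regular at $u=0$. It satisfies \eqref{AT} for small $u,v$, with some entire function $G\not\equiv0$, if and only if
\begin{equation}\label{alg}
H_0(\phi(u))\,P(u)^m+H_1(\phi(u))\,P(u)^{m-1}+\dots+H_m(\phi(u))=0,
\end{equation}
where $H_0\not\equiv 0,H_1,\dots,H_m$ are entire functions of one variable and $P(u)$ is
\begin{itemize}
\item the argument $u$ itself,
\item or an exponential $e^{\mu u}$ with $\mu\ne0$,
\item or a function $\wp(u|\omega,\omega')$.
\end{itemize}
If such a $\phi$ is meromorphic in the whole plane, then it is a rational function of $u$, a rational function of $e^{\mu u}$, or an elliptic function.
\end{theorem}

Thus the multiple-valued solutions include new functions, such as $\log(1+u)$, while the meromorphic ones are exactly those of \textsc{Weierstrass}. In the algebraic theory the regularity at $u=0$ is only a convenience. Here it is essential: \S5 gives a meromorphic function with a pole at the origin which has an entire addition theorem and is neither rational nor periodic. The equation \eqref{FE} therefore cannot be reduced to \eqref{AT}, and we treat it directly.

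Let $\phi,\psi,\chi$ be non-constant holomorphic elements at points $a,b,a+b$, with values in connected Riemann surfaces $X_1,X_2,X_3$. An \emph{analytic relation} between them is a closed analytic set $S\subsetneq X_1\times X_2\times X_3$ which contains $(\phi(u),\psi(v),\chi(u+v))$ for all $(u,v)$ near $(a,b)$. For three planes such a relation exists exactly when \eqref{FE} holds with an entire $F\not\equiv0$, and for three spheres exactly when it holds with a polynomial. A surface is \emph{parabolic} if every subharmonic function on it which is bounded above is constant. Compact surfaces are parabolic in this sense, and a plane domain is parabolic exactly when its complement has logarithmic capacity zero.

Let $\Lambda$ be a discrete subgroup of $\C$, let $E=\C/\Lambda$, and write $[u]$ for the class of $u$. According as $\Lambda$ has rank $0$, $1$ or $2$, the surface $E$ becomes a compact surface $\overline E$ on adding one point, two points or none. We call the added points \emph{ends}. An element $\phi$ with values in $X$ \emph{belongs to} $E$ if the points $([u],\phi(u))$ lie on a closed irreducible analytic curve in $E\times X$. This curve is unique, and we call it the \emph{graph} of $\phi$. An end $e$ is an \emph{essential singularity} of $\phi$ if the closure of the graph in $\overline E\times X$ contains all of $\{e\}\times X$. A \emph{period} of $\phi$ is a number $\lambda$ such that $\phi(u+\lambda)$ is an analytic continuation of $\phi(u)$.

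\begin{theorem}\label{main}
Let at least two of the surfaces $X_1,X_2,X_3$ be parabolic. The elements $\phi,\psi,\chi$ satisfy an analytic relation if and only if there is a discrete group $\Lambda$ with the following two properties.
\begin{enumerate}
\item[\rm(I)] All three elements belong to $E=\C/\Lambda$.
\item[\rm(II)] Let points $(t_1,x_1),(t_2,x_2),(t_3,x_3)$ run through sequences on the three graphs, with $t_1+t_2=t_3$. If one of the $t_i$ tends to an essential singularity of its function, then $(x_1,x_2,x_3)$ leaves every compact subset of $X_1\times X_2\times X_3$.
\end{enumerate}
If a relation $S$ is given, the group generated by the periods of $\phi,\psi,\chi$ is discrete and may be taken for $\Lambda$. With this choice $(x_1,x_2,x_3)\in S$ for all points of the graphs with $t_1+t_2=t_3$.
\end{theorem}

On compact surfaces, condition (II) excludes essential singularities, and the theorem of \textsc{Weierstrass} and \textsc{Koebe} results. On non-compact surfaces the hypothesis of parabolicity is exactly what is needed:

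\begin{theorem}\label{sharp}
If $X_1,X_2,X_3$ are non-compact and at most one of them is parabolic, there are three elements which satisfy an analytic relation and of which one belongs to no $E$.
\end{theorem}

In particular, for $X_1=X_2=X_3=X$ the assertion of Theorem \ref{main} is true if and only if $X$ is parabolic. The only triples not covered by the two theorems consist of one compact and two non-parabolic surfaces; we do not decide these.

From the classical proofs we take two ideas: the enlargement of a disc of existence by means of the relation, as in \textsc{Phragm\'en}'s proof, and \textsc{Koebe}'s observation that one fixed equation controls all branches. But the branches can no longer be counted, and \textsc{Koebe}'s continuation along two straight lines is not at our disposal. We replace them by a gluing of analytic curves and by an extension argument on the surface $S$ itself.

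We use freely the basic theory of analytic sets: irreducible components, the identity theorem, normalization, Riemann's extension theorem on normal spaces, Chow's theorem, and Remmert's theorem that a proper holomorphic image of an analytic set is analytic, of no greater dimension.\footnote{See \textsc{E. M. Chirka}: \emph{Complex Analytic Sets} (1989), and \textsc{H. Grauert, R. Remmert}: \emph{Coherent Analytic Sheaves} (1984).} We also use \textsc{Thullen}'s theorem: if $H$ is an irreducible hypersurface in a complex manifold $M$, and $C$ is a closed hypersurface of $M\setminus H$ whose closure omits a point of $H$, then this closure is analytic in $M$.\footnote{\textsc{P. Thullen}, Math.\ Ann.\ 111 (1935); \textsc{R. Remmert, K. Stein}: ``\"Uber die wesentlichen Singularit\"aten analytischer Mengen'', Math.\ Ann.\ 126 (1953), 263--306.} It shows that the closure of a graph is analytic over every end which is not an essential singularity.

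The sections are as follows.

\S1 The continuation of the three functions and the validity of the relation for all their branches.

\S2 Proof that the periods of the three functions generate a discrete group.

\S3 The condition at the essential singularities.

\S4 The functions of one argument which have an entire addition theorem.

\S5 On the necessity of the hypotheses.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The continuation of the three functions and the validity of the relation for all their branches.}

Suppose that an analytic relation $S$ is given. Put
$$\phi_1(u)=\phi(a+u),\qquad \phi_2(u)=\psi(b+u),\qquad \phi_3(u)=\chi(a+b-u).$$
Then $(\phi_1(u_1),\phi_2(u_2),\phi_3(u_3))\in S$ for all small $u_i$ with $u_1+u_2+u_3=0$. These changes of argument induce automorphisms of every $\overline E$, and they turn the condition $t_1+t_2=t_3$ into $t_1+t_2+t_3=0$. We use this symmetric form in \S\S1--3, and we number the surfaces so that $X_1$ and $X_3$ are parabolic.

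We replace $S$ by an irreducible component which contains the given triples. Then $S$ has dimension two, and no $x_i$ is constant on it. Consequently
\begin{equation}\label{slice}
\text{$S$ contains no non-empty open part of a surface $x_i=\text{const}$.}
\end{equation}

Let $V\subset\C$ be open. By a \emph{curve over} $V$ with values in $X$ we mean a closed analytic subset $C$ of $V\times X$, empty or of pure dimension one, which contains no set $\{u\}\times X$. The projection $u\colon C\to V$ is then an open map. We write $C|V'$ for the part of $C$ over $V'\subset V$. If $C$ is irreducible, we obtain a connected Riemann surface $R(C)$ by removing the critical points of $u$ from the normalization of $C$. It carries a holomorphic map $(u,x)\colon R(C)\to C$ with dense image, and $u$ is everywhere a local coordinate on it. Its points are function elements, any two of which are continuations of one another.

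The first lemma is a form of the theorems of \textsc{Julia} and \textsc{Sto\"ilow} on functions defined by an entire equation.\footnote{\textsc{G. Julia}, Bull.\ Soc.\ Math.\ France 54 (1926); \textsc{S. Sto\"ilow}, Mathematica (Cluj) 12 (1936), 123--138. The proof by means of the nearest root is the usual one for the refinement due to \textsc{Lelong} and \textsc{Tsuji}; compare \textsc{A. Eremenko}: ``Exceptional values in holomorphic families of entire functions'', Michigan Math.\ J. 54 (2006), arXiv:math/0503750, Proposition 2.}

\begin{lemma}\label{dense}
Let $X$ be parabolic, $V$ connected, and $C$ a curve over $V$. Every irreducible component of $C$ projects onto a dense subset of $V$. Hence, if $V'\subset V$ is open and non-empty, a closed analytic subset of $V\times X$ which contains $C|V'$ contains $C$. In particular two curves over $V$ which agree over $V'$ are equal.
\end{lemma}

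\begin{proof}
We may assume $C$ irreducible. Suppose that its projection $\Omega$, an open set, is not dense. Then some disc $D\subset V$ meets both $\Omega$ and $V\setminus\overline\Omega$. Let $\zeta$ map $D$ conformally onto the unit disc and vanish at a point outside $\overline\Omega$. The function $g=-\log|\zeta|$ is positive, harmonic and bounded on $\Omega\cap D$. Choose $\varepsilon>0$ smaller than one of its values there, and put
$$m(x)=\sup\bigl(\{\varepsilon\}\cup\{g(u): u\in D,\ (u,x)\in C\}\bigr).$$
For each $x_0$ the set of $u\in D$ with $(u,x_0)\in C$ is a proper analytic subset of $D$, hence discrete. So the supremum is attained, and some circle $g=\varepsilon'$ with $0<\varepsilon'<\varepsilon$ avoids this set. For $x$ near $x_0$, the points of $C$ inside the circle, if there are any, are given by the roots of a monic polynomial in $\zeta$ with coefficients holomorphic in $x$. Thus $m$ is continuous, and outside a discrete set it is locally the maximum of finitely many harmonic functions. It is therefore subharmonic. Being bounded it is constant, and the constant exceeds $\varepsilon$. But then $g$ attains a maximum on the open set $\Omega\cap D$, which is impossible.

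Every component therefore has an open part over $V'$, and the remaining assertions follow from the identity theorem.
\end{proof}

Let $D_\rho$ be the disc $|u|<\rho$. We fix $r>0$ such that $\phi_2$ is holomorphic on $D_r$. We say that a curve \emph{contains} $\phi_i$ if it contains the points $(u,\phi_i(u))$ for small $u$.

\begin{lemma}\label{step}
Let $C$ be an irreducible curve over $D_\rho$ which contains $\phi_1$. There is a curve $B$ over $D_{\rho+r}$ which contains $\phi_3$ and for which
\begin{equation}\label{rel}
(x_1,\phi_2(-u_1-u_3),x_3)\in S
\end{equation}
whenever $(u_1,x_1)\in C$, $(u_3,x_3)\in B$ and $|u_1+u_3|<r$. The same holds with the indices $1$ and $3$ exchanged.
\end{lemma}

\begin{proof}
Let $R=R(C)$, and let $p_0\in R$ be the element $\phi_1$. For $p\in R$ let $\Delta_p$ be the disc of radius $r$ about $-u(p)$. The triples $(p,w,z)$ with $p\in R$, $w\in\Delta_p$, $z\in X_3$ form a manifold of dimension three, on which the map
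$$(p,w,z)\longmapsto\bigl(x(p),\ \phi_2(-u(p)-w),\ z\bigr)$$
is open. So the inverse image of $S$ is an analytic set of dimension at most two. It contains the piece of surface $z=\phi_3(w)$, with $(p,w)$ near $(p_0,0)$. Let $T$ be the irreducible component which contains this piece, and put
$$B_p=\{(w,z):(p,w,z)\in T\}\subset\Delta_p\times X_3 .$$

In the coordinates $(u,w,z)$ the vector field $\partial/\partial u$ is tangent to the initial piece. It is therefore tangent to the whole regular part of $T$, which is connected. If $f=0$ is a reduced local equation of $T$, it follows that $\partial f/\partial u$ is divisible by $f$, so that $f(u,w,z)$ is $f(u_0,w,z)$ times a unit. Thus $T$ is locally the product of a disc in the variable $u$ with a curve in the variables $(w,z)$.

This has two consequences. First, each $B_p$ is a curve over $\Delta_p$; it contains no $\{w\}\times X_3$, because $w$ is not constant on $T$. Second, for fixed $(w,z)$ the set of $p$ with $(w,z)\in B_p$ is open and closed in $\{p:w\in\Delta_p\}$. Call $N\subset R$ a \emph{small disc} if $u$ maps it biholomorphically onto a disc of diameter less than $r$. The intersection of two discs is connected, so
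\begin{equation}\label{near}
B_p=B_{p'}\ \text{ over }\ \Delta_p\cap\Delta_{p'}\qquad\text{if $p,p'$ lie in one small disc.}
\end{equation}

Now let $0<s\le\rho$, and suppose that some curve $B'$ over $D_s$ agrees with $B_{p_0}$ over a neighborhood of $0$. Let $R_s$ be the component of $\{p\in R:|u(p)|<s\}$ which contains $p_0$. We claim that
\begin{equation}\label{agree}
B_p=B'\ \text{ over }\ \Delta_p\cap D_s\qquad\text{for all }p\in R_s.
\end{equation}
For $p_0$ this follows from Lemma \ref{dense}. If it holds for $p$, and $p'\in R_s$ lies with $p$ in a small disc, then by \eqref{near} the curves $B_{p'}$ and $B'$ agree over a neighborhood of $-u(p)$. By Lemma \ref{dense} they agree over the convex set $\Delta_{p'}\cap D_s$. Since $R_s$ is connected, \eqref{agree} follows.

Let $p,p'$ be any two points of $R_s$ for which $\Delta_p\cap\Delta_{p'}$ is non-empty. This convex set contains the midpoint of the two centers, which lies in $D_s$. By \eqref{agree} and Lemma \ref{dense}, the curves $B_p$ and $B_{p'}$ agree over all of it. So the $B_p$, $p\in R_s$, fit together to a curve over the union of the discs $\Delta_p$. The surface $R_s$ comes from an irreducible component of $C|D_s$, and $X_1$ is parabolic, so $u(R_s)$ is dense in $D_s$. The union of the discs is therefore $D_{s+r}$.

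We have passed from $D_s$ to $D_{s+r}$, and the new curve again agrees with $B_{p_0}$ near $0$. Starting from $s=\min(r,\rho)$ we reach $s=\rho$ in finitely many steps. Then $R_s=R$, and we obtain a curve $B$ over $D_{\rho+r}$ with $B|\Delta_p=B_p$ for all $p\in R$. This gives \eqref{rel} for the points $(u_1,x_1)$ which come from $R$, and by continuity for all points of $C$. The hypotheses are symmetric in the indices $1$ and $3$.
\end{proof}

We begin with the graph of $\phi_1$ over a small disc about $0$ and apply Lemma \ref{step} alternately in the two directions. For $i=1,3$ and every $\rho>0$ we obtain an irreducible curve $C_i^\rho$ over $D_\rho$ which contains $\phi_i$. By the identity theorem it is unique and increases with $\rho$. Let $C_i$ be the union of the $C_i^\rho$. Its projection is dense in $\C$, and \eqref{rel} holds for all points of $C_1$ and $C_3$ with $|u_1+u_3|<r$.

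We must show that the new sheets which appear as $\rho$ grows do not accumulate. For this we use the following sets. Let $\{i,j,k\}=\{1,2,3\}$. Fix a point $(u_j,x_j)\in\C\times X_j$ and a non-constant holomorphic map $f$ of a disc $D$ into $X_k$. Over the disc $\Delta=-u_j-D$ put
\begin{equation}\label{trap}
A=\{(u_i,x_i)\in\Delta\times X_i:\ (x_1,x_2,x_3)\in S,\text{ where }x_k=f(-u_i-u_j)\}.
\end{equation}
This is a closed analytic set, of dimension at most one by \eqref{slice}. Its irreducible components form a locally finite family, so any union of them is closed and analytic.

Take $i=3$, $f=\phi_2$ and $(u_1,x_1)\in C_1$. The discs $\Delta$ so obtained cover the plane. By \eqref{rel}, for all large $\rho$ the curve $C_3^\rho|\Delta$ is a union of components of the one set $A$. The same is then true of $C_3|\Delta$. Hence $C_3$ is a curve over $\C$. It is irreducible, because the component which contains $\phi_3$ contains every $C_3^\rho$. The same argument applies to $C_1$.

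It remains to continue $\phi_2$. Suppose that \eqref{rel} holds on $C_1$ and $C_3$ with a function $f$, holomorphic on a disc $D$, in place of $\phi_2$. Let $f^*$ be a direct continuation of $f$ to a disc $D^*$, with values in $X_2$. For a fixed point of $C_1$, the set \eqref{trap} formed with $i=3$ and $f^*$ contains the part of $C_3$ over $-u_1-(D\cap D^*)$. By Lemma \ref{dense} it contains the part over $-u_1-D^*$. So \eqref{rel} holds for $f^*$, and hence for every continuation of $\phi_2$.

Let $Z\subset\C\times X_2$ be the union of the graphs of these continuations, and let $C_2$ be its closure. Form \eqref{trap} with $i=2$, $f=\phi_3$ and $(u_1,x_1)\in C_1$. Again the discs $\Delta$ cover the plane, and $Z|\Delta\subset A$. Each point of $Z|\Delta$ lies on a component of $A$ which contains a piece of one of the graphs. All function elements of such a component are continuations of $\phi_2$, so the component lies in $C_2$. Thus $C_2|\Delta$ is the union of these components, and $C_2$ is a curve over $\C$. It is irreducible, because the component which contains $\phi_2$ contains $Z$.

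Finally, take points $(u_i,x_i)\in C_i$ with $u_1+u_2+u_3=0$. We can approximate the second by points of $Z$ and, since $u$ is open on $C_1$, move the first slightly so that the sum stays zero. As $S$ is closed, we have arrived at the following result.

\begin{proposition}\label{all}
Each $\phi_i$ is contained in an irreducible curve $C_i$ over the whole plane, and $(x_1,x_2,x_3)\in S$ for all points $(u_i,x_i)\in C_i$ with $u_1+u_2+u_3=0$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof that the periods of the three functions generate a discrete group.}

Since $C_i$ is irreducible, the periods of $\phi_i$ are the translations of $u$ which carry $C_i$ into itself. Let $\Lambda_i$ be their group, and put $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$. Let $C_i^*$ be the union of the translates of $C_i$ by the numbers of $\Lambda$.

Take points $(u_i,x_i)\in C_i^*$ with $\sum u_i=0$. There are points $(u_i',x_i)\in C_i$ with $u_i'\equiv u_i \pmod\Lambda$. The sum $\sum u_i'$ lies in $\Lambda$, so it has the form $\lambda_1+\lambda_2+\lambda_3$ with $\lambda_i\in\Lambda_i$. Replacing $u_i'$ by $u_i'-\lambda_i$, we obtain
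\begin{equation}\label{lift}
(u_i',x_i)\in C_i,\qquad u_i'\equiv u_i\pmod\Lambda,\qquad u_1'+u_2'+u_3'=0 .
\end{equation}
Hence $(x_1,x_2,x_3)\in S$. In other words, the relation of Proposition \ref{all} holds also for the sets $C_i^*$.

Given $i$, choose $j\in\{1,3\}$ different from $i$, and form \eqref{trap} with a point of $C_j$ and with $f=\phi_k$. The discs $\Delta$ cover the plane, and over $\Delta$ every one of the translates of $C_i$ is a union of components of the same set $A$. So $C_i^*$ is a curve over $\C$. It contains no set $\C\times\{x\}$; otherwise $\Delta\times\{x\}$ would be one of these components, and $x$ would be constant on the irreducible curve $C_i$. It follows that
\begin{equation}\label{fibre}
\{u:(u,x)\in C_i^*\}\ \text{ is closed and discrete for every }x\in X_i.
\end{equation}
For $x=\phi_i(0)$ this set contains $\Lambda$. Thus $\Lambda$ is discrete, and $K_i=C_i^*/\Lambda$ is a closed analytic curve in $E\times X_i$. It is irreducible, being the image of $C_i$. This proves:

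\begin{proposition}\label{periods}
The group $\Lambda$ generated by the periods is discrete. The three elements belong to $E=\C/\Lambda$, with graphs $K_i$, and $(x_1,x_2,x_3)\in S$ for all points $(t_i,x_i)\in K_i$ with $t_1+t_2+t_3=0$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The condition at the essential singularities.}

We first show that the group of \S2 has property (II). We may assume that its rank is $0$ or $1$, since otherwise there are no ends. Parabolicity is not used again, so the three indices play the same role. The idea is to regard the arguments $t_i$ as functions on $S$.

Let $S^\circ$ be the set of regular points of $S$ at which any two of $x_1,x_2,x_3$ give local coordinates. A \emph{linearization} at $s\in S^\circ$ is a triple of non-constant holomorphic germs $\ell_i$ at the points $x_i(s)$ such that
$$\ell_1(x_1)+\ell_2(x_2)+\ell_3(x_3)=0$$
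on $S$ near $s$. We call it \emph{adapted} if $(\ell_i(x),x)\in C_i$ for each $i$ and all $x$ near $x_i(s)$.

\begin{lemma}\label{lin}
Every triple of points $(u_i,x_i)\in C_i$ with $\sum u_i=0$ is a limit of triples $(\ell_i(x_i(s)),x_i(s))$ given by adapted linearizations at points $s\in S^\circ$. Every point of $S^\circ$ has an adapted linearization. Two linearizations at one point differ by a substitution
\begin{equation}\label{subst}
\ell_i\longmapsto\alpha\ell_i+\beta_i,\qquad \alpha\neq0,\quad \beta_1+\beta_2+\beta_3=0 .
\end{equation}
\end{lemma}

\begin{proof}
Outside a countable set, $C_i$ is locally the graph of a biholomorphic map $x=f_i(u)$. Since $u$ is open on each $C_i$, a small displacement which keeps the sum zero brings all three points into this position. Then $(f_1(u_1),f_2(u_2),f_3(u_3))$, with $\sum u_i=0$, parametrizes a two-dimensional manifold contained in $S$. A further small displacement leads to a regular point of $S$. This point lies in $S^\circ$, and the inverses of the $f_i$ are an adapted linearization there. This proves the first assertion. It also shows that $S^\circ$ is non-empty. It is the complement of an analytic subset in the regular part of $S$, so it is connected and dense.

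Near a point of $S^\circ$ write $S$ in local coordinates as $x_3=f(x_1,x_2)$, with $f_{x_1}f_{x_2}\ne0$. The sum $\ell_1(x_1)+\ell_2(x_2)$ is a function of $f$ exactly when $\ell_1'/\ell_2'=f_{x_1}/f_{x_2}$. This determines $\ell_1'$ and $\ell_2'$ up to a common constant factor, which gives \eqref{subst}. It also shows that a linearization exists exactly when
\begin{equation}\label{web}
\frac{\partial^2}{\partial x_1\,\partial x_2}\log\frac{f_{x_1}}{f_{x_2}}=0
\end{equation}
identically near the point.\footnote{This is the classical criterion for a hexagonal web; see \textsc{W. Blaschke, G. Bol}: \emph{Geometrie der Gewebe} (1938). It is used in a similar way in \S2 of \textsc{Beloshapka}'s paper.}

The points which have an adapted linearization form a non-empty open set. Let $s\in S^\circ$ lie in its closure. By the identity theorem \eqref{web} holds near $s$, so there is a linearization defined on three discs about the points $x_i(s)$. A substitution \eqref{subst} makes it adapted at some nearby point. Since the $C_i$ are closed analytic sets, it is then adapted on the whole discs, and so at $s$. As $S^\circ$ is connected, the lemma follows.
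\end{proof}

Let $\Gamma$ be the group of those triples of substitutions $u\mapsto\alpha u+\beta_i$, of the form \eqref{subst}, which carry each $C_i$ onto itself. Two adapted linearizations at one point differ by an element of $\Gamma$, because irreducible curves with a common piece coincide. For an element of $\Gamma$ we have $\alpha\Lambda_i=\Lambda_i$ for all $i$, hence $\alpha\Lambda=\Lambda$. So the $i$-th substitutions induce a group $\Gamma_i$ of automorphisms of $\overline E$, which preserves $E$ and $K_i$.

The group $\Gamma_i$ is finite. Indeed, if $\alpha=1$ then $\beta_i\in\Lambda_i$, so an element of $\Gamma_i$ is determined by $\alpha$. If $\Lambda$ has rank one, then $\alpha=\pm1$. If $\Lambda=0$, then $\Gamma_i$ is a commutative group of affine maps without non-trivial translations, and so has a fixed point $c$. Take $(u,x)\in C_i$ with $u\ne c$. By \eqref{fibre} the numbers $c+\alpha(u-c)$ have no accumulation point in $\C$. A multiplicative group of numbers $\alpha$ with this property is finite.

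Let $q_i$ be the projection of $\overline E$ onto the compact Riemann surface $Q_i=\overline E/\Gamma_i$. With an adapted linearization at $s$ we put
$$\tau_i(s)=q_i\bigl([\ell_i(x_i(s))]\bigr).$$
This is a single-valued, non-constant holomorphic map $S^\circ\to Q_i$, and
\begin{equation}\label{tau}
t\in E,\quad q_i(t)=\tau_i(s)\qquad\Longrightarrow\qquad(t,x_i(s))\in K_i .
\end{equation}

We extend $\tau_i$ to the normalization $\widetilde S$ of $S$, in which $S^\circ$ is open and dense. Let $s\in\widetilde S$. A connected open neighborhood of $s$ stays connected when we remove first the points over the singular set of $S$, and then the remaining points outside $S^\circ$, because each time a nowhere dense analytic set is removed from a normal space. The set of limit values of $\tau_i$ at $s$ is therefore a decreasing intersection of non-empty compact connected sets, and is itself non-empty and connected.

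If $q_i(t)$ with $t\in E$ is one of these limit values, then $(t,x_i(s))\in K_i$, by \eqref{tau} and because $q_i$ is open and $K_i$ is closed. By \eqref{fibre} there are only countably many such $t$, and there are at most two ends. So the set of limit values is countable as well as connected, and it is a single point. Thus $\tau_i$ extends continuously to $\widetilde S$, and \eqref{tau} holds for all $s\in\widetilde S$. By Riemann's theorem the extension is holomorphic. Being non-constant, it is an open map.

Suppose now that (II) fails. After renumbering, there are points $(t_i^n,x_i^n)\in K_i$ with $\sum_i t_i^n=0$ such that $(x_1^n,x_2^n,x_3^n)$ converges and $t_1^n$ tends to an essential singularity $e$ of $\phi_1$. Let $-e$ be the image of $e$ under $t\mapsto-t$. Along a subsequence one of the other two arguments, say $t_2^n$, tends to $-e$. This is clear for $E=\C$; for $\Lambda=(2\pi i/\mu)\Z$ it holds because the two ends correspond to $\re(\mu u)\to\pm\infty$. By \eqref{lift} and Lemma \ref{lin} we may suppose that the triples come from adapted linearizations at points of $S^\circ$. Since $\widetilde S\to S$ is proper, a subsequence of these points converges to some $s\in\widetilde S$. Then
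$$\tau_2(s)=q_2(-e).$$

Let $y_1\in X_1$ and $(t_3,y_3)\in K_3$ be arbitrary. Because $e$ is essential, there are points $(\sigma^n,y_1^n)\in K_1$ which tend to $(e,y_1)$. Then $-\sigma^n-t_3$ tends to $-e$. Because $\tau_2$ is open, there are points $s^n\to s$ with $\tau_2(s^n)=q_2(-\sigma^n-t_3)$ for large $n$. By \eqref{tau} the point $(-\sigma^n-t_3,x_2(s^n))$ lies on $K_2$, and Proposition \ref{periods} gives $(y_1^n,x_2(s^n),y_3)\in S$. In the limit
$$(y_1,x_2(s),y_3)\in S.$$
Here $y_1$ is arbitrary and $y_3$ fills an open set, contrary to \eqref{slice}. So (II) holds.

\medskip
Conversely, suppose that (I) and (II) hold for some discrete group $\Lambda$, and let $K_i$ be the three graphs. Let $W$ be the subset of $K_1\times K_2\times K_3$ on which $t_1+t_2+t_3=0$. It is analytic of dimension at most two, since its map to the pairs $(t_1,t_2)$ has discrete fibres. Let $\overline W$ be its closure in $\prod_i(\overline E\times X_i)$.

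Let $E_i$ be $\overline E$ with the essential singularities of $\phi_i$ removed. Condition (II) says that $\overline W$ lies in the manifold $M=\prod_i(E_i\times X_i)$. By \textsc{Thullen}'s theorem the closure $\overline K_i$ of $K_i$ in $E_i\times X_i$ is analytic. The closure $Y$ of the surface $t_1+t_2+t_3=0$ in $\overline E^{\,3}$ is algebraic. So the conditions $(t_i,x_i)\in\overline K_i$ and $(t_1,t_2,t_3)\in Y$ define an analytic subset of $M$. The set $W$ arises from it by removing the analytic subset on which some $t_i$ is an end. Hence $\overline W$ is a union of its irreducible components, and is analytic of dimension at most two.

The projection of $\overline W$ to $X_1\times X_2\times X_3$ is proper, because $\overline E$ is compact. By Remmert's theorem its image is a closed analytic set of dimension at most two. This is the required relation. Together with Proposition \ref{periods}, this completes the proof of Theorem \ref{main}:

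\emph{The conditions {\rm(I)} and {\rm(II)} are necessary and sufficient for the existence of an analytic relation.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The functions of one argument which have an entire addition theorem.}

We return to the notation of the introduction and prove Theorem \ref{one}. Let $\phi$ be regular at $0$ and satisfy \eqref{AT} with an entire $G\not\equiv0$. We apply Theorem \ref{main} with $X_i=\C$, $a=b=0$ and $\psi=\chi=\phi$, taking for $\Lambda$ the group of periods of $\phi$. The graph $K\subset E\times\C$ contains the point $([0],\phi(0))$. If an end $e$ were an essential singularity, there would be points $(t^n,x^n)\in K$ tending to $(e,0)$, and the triples
$$(t^n,x^n),\qquad([0],\phi(0)),\qquad(t^n,x^n)$$
would violate (II). So there is no essential singularity, and the closure $\overline K$ is an irreducible analytic curve in $\overline E\times\C$.

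The projection of $\overline K$ to the $x$-plane is proper and non-constant. Hence the normalization of $\overline K$ is a branched covering of this plane with a finite number $m$ of sheets. According to the rank of $\Lambda$, let $P$ be the function $u$, $e^{\mu u}$ or $\wp(u)$ whose group of periods is $\Lambda$. It is meromorphic on $\overline E$, hence on the covering. The elementary symmetric functions of its $m$ values are meromorphic functions of $x$ in the plane. On clearing denominators we obtain \eqref{alg}.

If $\phi$ is meromorphic in the plane, it is a single-valued function on $E$, and $K$ is its graph in the ordinary sense. At each end some finite value fails to be a limit value of $\phi$. By the Casorati--Weierstrass theorem $\phi$ is meromorphic on $\overline E$. So it is rational in $u$, rational in $e^{\mu u}$, or elliptic.

Conversely, let \eqref{alg} hold, and let $\Lambda$ be the group of periods of $P$. The equation $\sum H_k(x)P(t)^{m-k}=0$, written homogeneously in $P$, defines a proper analytic subset of $\overline E\times\C$. The irreducible component which contains the points $([u],\phi(u))$ is a curve, and it meets the line $\{e\}\times\C$ over each end in a discrete set. So $\phi$ belongs to $E$ and has no essential singularity. Theorem \ref{main} gives an analytic relation in $\C^3$, and every proper closed analytic subset of $\C^3$ lies in the zero set of an entire function $G\not\equiv0$. Theorem \ref{one} is proved. It may be put briefly:

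\emph{An element regular at the origin has an entire addition theorem exactly when one of the functions $u$, $e^{\mu u}$, $\wp(u)$ is an algebroid function of it.}

Since $X_2$ need not be parabolic, the proof of \eqref{alg} requires only that $G(x,y,z)$ be holomorphic for all $x$ and $z$ and for $y$ in a disc about $\phi(0)$.

The classical theorem is the case of Theorem \ref{main} in which the $X_i$ are spheres. Each graph then projects onto all of $E$, since its projection is open and closed. A sequence on one graph can therefore be completed to a sequence of triples, and by compactness (II) excludes all essential singularities. The closures of the graphs are analytic, hence algebraic by Chow's theorem. So the three functions are algebraic in the same $P$.

With an entire $F$, functions of different classical types can occur together. The functions $\cos u$, $\cosh u$ and $u$ give proper maps of $\C/2\pi\Z$, $\C/2\pi i\Z$ and $\C$ to the plane. So all three belong to the torus $\C/(2\pi\Z+2\pi i\Z)$, and there is an entire $F\not\equiv0$ with
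$$F[\cos u,\ \cosh v,\ u+v]=0 .$$
On the other hand no such equation connects $\cos u$, $\cos(\sqrt2\,v)$ and a non-constant function of $u+v$, because the periods generate a group which is not discrete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the necessity of the hypotheses.}

We first consider the regularity at the origin in Theorem \ref{one}. Put
$$f(u)=\sum_{n=1}^\infty\frac{8^{-n}\,u}{(u-4^n)^2},\qquad \phi(u)=\frac1{f(u)} .$$
The function $\phi$ is meromorphic and has a pole at $0$. Its zeros are exactly the points $4^n$, so it is neither rational nor periodic. It belongs to $E=\C$, and we verify (II).

If $u$ has distance at least $\delta>0$ from all the points $4^n$, the $n$-th term of the series is at most $8^{-n}(\delta^{-1}+4^n\delta^{-2})$ in modulus. By dominated convergence, $f(u)\to0$ as $u\to\infty$ through such points. Suppose that $\phi(u)$, $\phi(v)$, $\phi(u+v)$ stay bounded along a sequence in which one of the three arguments tends to infinity. After passing to a subsequence, each argument either has a finite limit different from $0$, or has the form $4^n+o(1)$ with $n\to\infty$. At least two arguments are of the second kind. If exactly two are, the third has the form $\pm4^k\pm4^l+o(1)$ with $k,l\to\infty$, and cannot have a finite limit different from $0$. If all three are, then eventually $4^k+4^l=4^n$, which is false modulo $3$. So (II) holds, and Theorem \ref{main} gives:

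\emph{There is a meromorphic function, neither rational nor periodic, which has a pole at the origin and satisfies \eqref{AT} with an entire function $G\not\equiv0$.}

By Theorem \ref{one}, the translate $\phi(u+c)$ has no entire addition theorem when $\phi(c)$ is finite.

\medskip
We now prove Theorem \ref{sharp}. By the symmetry noted in \S1 we may assume that $X_1$ and $X_2$ are not parabolic. We need two auxiliary functions.

Let $X$ be a non-parabolic surface. It has a Green function, and its universal covering is a map $\pi$ of the unit disc onto $X$. The points $a_n$ of a fibre of $\pi$ satisfy $\sum(1-|a_n|)<\infty$, because the lifted Green function majorizes every finite sum of the Green functions of the disc with poles $a_n$. Write $a_n=|a_n|\eta_n$ with $|\eta_n|=1$. Choose $c_n>0$, tending to infinity if the fibre is infinite, such that $\sum c_n(1-|a_n|)<\infty$. The function
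$$U(\zeta)=\sum_n c_n(1-|a_n|)\,\frac{\eta_n+\zeta}{\eta_n-\zeta}$$
is holomorphic and non-constant in the disc, with $\re U>0$ and $\re U(a_n)\ge c_n$. The inverse image of a compact set $L\subset X$ is covered by hyperbolic discs of a fixed radius about the $a_n$. By Harnack's inequality, $\re U$ is at least a fixed positive multiple of $c_n$ on the $n$-th disc. Hence\footnote{The device of pairing a universal covering map with a function which makes the pair proper is used by \textsc{Eremenko} in the proof of Theorem 1 of the paper cited in \S1.}
\begin{equation}\label{proper}
\{\zeta:\ \pi(\zeta)\in L,\ \re U(\zeta)\le N\}\quad\text{is compact for all compact $L$ and all $N$.}
\end{equation}
Let $\pi_1,U_1$ and $\pi_2,U_2$ be these functions for $X_1$ and $X_2$.

Next, there is a holomorphic map $h$ of the half-plane $\re w>0$ into $X_3$ such that $h(w)$ leaves every compact set as $\re w\to+\infty$. If $X_3$ is the plane or the punctured plane, take $h(w)=e^w$. Otherwise $X_3$ has a complete hyperbolic metric. Being non-compact, it contains a geodesic ray every segment of which is a shortest path. Let $h$ be a universal covering which maps $[1,\infty)$ onto this ray. If $d$ denotes hyperbolic distance, then for $\xi>1$
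$$d(h(1),h(w))\ \ge\ d(h(1),h(\xi))-d(w,\xi)\ =\ \log\xi-d(w,\xi).$$
The right side tends to $\log\re w$ as $\xi\to\infty$. So $h$ has the required property.

Fix an irrational $\theta$ with $0<\theta<1$, and put
$$\chi(w)=h(1+w+w^\theta)\qquad(\re w>0),$$
with the principal value of the power, whose real part is positive. The map
$$(\zeta_1,\zeta_2)\longmapsto\bigl(\pi_1(\zeta_1),\ \pi_2(\zeta_2),\ \chi(U_1(\zeta_1)+U_2(\zeta_2))\bigr)$$
of the bidisc into $X_1\times X_2\times X_3$ is proper. Indeed, if the image point stays in a compact set, the sum of the positive quantities $\re U_1$ and $\re U_2$ stays bounded, and \eqref{proper} applies. By Remmert's theorem the image is a closed analytic set of dimension at most two. It is an analytic relation between elements of $\phi=\pi_1\circ U_1^{-1}$, $\psi=\pi_2\circ U_2^{-1}$ and $\chi$.

In the punctured disc $0<|w|+|w|^\theta<\frac12$ the function $\chi$ can be continued around the origin without restriction, and it takes at $w$ all the values
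$$h(1+w+e^{2\pi ik\theta}w^\theta),\qquad k\in\Z .$$
These are infinitely many points of a compact subset of $X_3$. If $\chi$ belonged to some $E$, its graph would contain all of them over $[w]$, whereas a graph has closed discrete fibres over the points of $E$. This proves Theorem \ref{sharp}. Combined with Theorem \ref{main} it gives the final result:

\emph{For three non-compact Riemann surfaces, the conditions {\rm(I)} and {\rm(II)} characterize the triples of functions with an analytic relation if and only if at least two of the surfaces are parabolic.}

\end{document}
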